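\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defrem}[theorem]{Definition-Remark}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The degree two entry of a Gorenstein $h$-vector]{A short proof of Stanley's conjecture on the degree two entry of a Gorenstein $h$-vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(r)$ be the least integer $h_2$ such that $(1,r,h_2,r,1)$ is a Gorenstein $h$-vector. Migliore, Nagel and Zanello proved Stanley's conjecture that
$$\lim_{r\to\infty}\frac{f(r)}{r^{2/3}}=6^{2/3}.$$
We deduce this, over any field, from linear algebra and a count of the triangles in a graph. The argument needs neither Green's restriction theorem nor Macaulay's growth theorem, and it uses no binomial expansions. We also give a short, self-contained proof of their lower bound on $h_2$ in arbitrary socle degree.
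\end{abstract}

\maketitle

\section{Introduction}

The Hilbert functions of Gorenstein algebras are much less well understood than those of arbitrary graded algebras, which Macaulay classified in [Ma]. Let $A=A_0\oplus\dots\oplus A_e$ be a standard graded artinian algebra over a field $k$. It is {\em Gorenstein} of {\em socle degree} $e$ if $\dim A_e=1$ and all the multiplication pairings $A_i\times A_{e-i}\to A_e$ are perfect. The numbers $h_i=\dim A_i$ then form a symmetric sequence, the {\em $h$-vector} of $A$, and $r=h_1$ is the {\em codimension}. Stanley's example $(1,13,12,13,1)$ in [St1] revealed that $h_2$ can be smaller than $r$, and one would like to know how much smaller.

Let $f(r)$ be the minimum of $h_2$ in codimension $r$ and socle degree 4. Stanley [St2] predicted that $f(r)$ is asymptotic to $(6r)^{2/3}$. His lower estimate fell short by a factor of two, while Kleinschmidt [Kl] reached the predicted constant from above. Migliore, Nagel and Zanello found a lower bound on $h_2$ for every $e\geq4$ ([MNZ1], Theorem 4) and used it to settle the conjecture ([MNZ1], Theorem 9). Their proof combines Macaulay's growth theorem, Green's hyperplane restriction theorem [Gr], and trivial extensions of level algebras. In [MNZ2] they extended this method to all entries of the $h$-vector. Part of the resulting asymptotic formula was proved again, in characteristic zero, in [BGIZ].

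This note proves both theorems of [MNZ1] from first principles. Its main point is that the missing factor of two has an elementary explanation. For $e=4$ and a general linear form $L$, the image of $L\colon A_1\to A_2$ and the kernel of $L\colon A_2\to A_3$ have complementary dimensions in $A_2$. Linear forms multiply both of them into $LA_2$. Factoring out the larger one therefore removes at least half of $A_2$, and at most $h_2$ dimensions of $A_3$. Counting triangles in the quotient gives
$$6r\leq h_2^{3/2}+12h_2,$$
and an explicit example matches the leading term. This is carried out in Section 3 (Theorem 4), which does not depend on Section 2.

Section 2 treats the bound for arbitrary $e$ (Theorem 3). There the underlying ideas are those of [Gr] and [MNZ1], and our contribution is to shorten the argument. A single rank inequality, which we prove in full, does the work of both Macaulay's and Green's theorems, and the bound follows from it directly.

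Extending the field changes neither the $h$-vector nor the Gorenstein property, so in proving lower bounds we take $k$ to be infinite. Besides the symmetry of the $h$-vector, these bounds use only one consequence of duality. For $L\in A_1$, the multiplication maps $L\colon A_1\to A_2$ and $L\colon A_{e-2}\to A_{e-1}$ are transposes of each other, so
\begin{equation}\label{dual}
\dim LA_1=\dim LA_{e-2}.
\end{equation}

\section{The bound in arbitrary socle degree}

We first fix the notation needed to state the bound.

\begin{defrem}
Let $d\geq1$. Each integer $n\geq 0$ has a unique {\em $d$-binomial expansion} $n=\sum_{i=j}^d\binom{n_i}{i}$ with $n_d>\dots>n_j\geq j\geq1$, the sum being empty if $n=0$ ([BH], Lemma 4.2.6). Put
$$(n_{(d)})^b_a=\sum_{i=j}^d\binom{n_i+b}{i+a},\qquad \varphi_d(n)=(n_{(d)})^{-1}_{-1},$$
where $\binom pq=0$ if $p<q$ or $q<0$. Then
\begin{equation}\label{step}
\varphi_d(n+1)-\varphi_d(n)\in\{0,1\}.
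\end{equation}
Indeed, list the $d$-element sets of positive integers in colexicographic order. The first $n$ of them are the sets $\{n_d+1,\dots,n_{i+1}+1\}\cup S$, where $j\leq i\leq d$ and $S$ is an $i$-element subset of $\{1,\dots,n_i\}$. Thus $\varphi_d(n)$ counts how many of the first $n$ sets contain $1$.
\end{defrem}

The next lemma is Green's theorem, phrased in terms of ranks. Its proof is a condensed form of his induction.

\begin{lemma}[Green]\label{green}
Let $A$ be a standard graded algebra over an infinite field, and let $d\geq1$. Then $\dim LA_{d-1}\geq\varphi_d(\dim A_d)$ for some $L\in A_1$. In particular, $\dim A_{d-1}\geq\varphi_d(\dim A_d)$.
\end{lemma}

\begin{proof}
Put $n=\dim A_d$. We use induction on $d+n$, the cases $d=1$ and $n=0$ being clear. Choose $L$ with $t=\dim LA_{d-1}$ maximal, so that $1\leq t\leq n$. The algebras $B=A/(0:L)$ and $C=A/LA$ have $\dim B_{d-1}=t$ and $\dim C_d=n-t$.

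A general $M\in A_1$ maximizes both $\dim MB_{d-2}$ and $\dim MC_{d-1}$. The kernel of the surjection $MA_{d-1}\to MC_{d-1}$ contains $LMA_{d-2}\cong MB_{d-2}$. Hence, by induction,
\begin{equation}\label{rec}
t\geq\dim MA_{d-1}\geq\varphi_{d-1}(t)+\varphi_d(n-t).
\end{equation}

Let $t=\sum\binom{t_i}{i}$ be the $(d-1)$-binomial expansion of $t$, and set $s=\sum\binom{t_i}{i+1}$. The indices with $t_i>i$ form an interval $l\leq i<d$, where we take $l=d$ if there are none. So
$$s+t=\sum\binom{t_i+1}{i+1}\qquad\text{and}\qquad s+1=\sum_{i\geq l}\binom{t_i}{i+1}+\binom ll$$
are $d$-binomial expansions. They give $\varphi_d(s+t)=t$ and
$$\varphi_d(s+1)=\sum\binom{t_i-1}{i}+1=t-\varphi_{d-1}(t)+1.$$
Now \eqref{rec} says that $\varphi_d(n-t)<\varphi_d(s+1)$. Since $\varphi_d$ is non-decreasing, we get $n\leq s+t$, and then $\varphi_d(n)\leq t$.
\end{proof}

\begin{theorem}[Migliore--Nagel--Zanello]\label{general}
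Every Gorenstein $h$-vector of codimension $r$ and socle degree $e\geq4$ satisfies
$$h_2\geq (r_{(e-1)})^{-1}_{-1}+(r_{(e-1)})^{-(e-2)}_{-(e-3)}.$$
\end{theorem}

\begin{proof}
Let $A$ be a Gorenstein algebra with this $h$-vector, and put $d=e-1$, so that $\dim A_d=r$. By Lemma \ref{green}, there is a linear form $L$ with $b=\dim LA_{d-1}\geq\varphi_d(r)$. The algebra $A/LA$ has dimension $r-b$ in degree $d$ and, by \eqref{dual}, dimension $h_2-b$ in degree 2. Applying the last assertion of Lemma \ref{green} to it in degrees $d,\dots,3$ yields
$$h_2\geq b+\Phi(r-b),\qquad\text{where }\Phi=\varphi_3\circ\dots\circ\varphi_d.$$
By \eqref{step}, $\Phi$ grows in steps of 0 or 1. So $b+\Phi(r-b)$ is non-decreasing in $b$, and
$$h_2\geq\varphi_d(r)+\Phi(r-\varphi_d(r)).$$

It remains to read off the second term. If $r=\sum\binom{r_i}{i}$ is the $d$-binomial expansion of $r$, then that of $r-\varphi_d(r)$ is $\sum_{r_i>i}\binom{r_i-1}{i}$. Each of the $d-2$ factors of $\Phi$ lowers both entries of every term by one. Between two steps we discard any term with lower entry 0, which leaves a binomial expansion and cannot increase the result. Hence $\Phi(r-\varphi_d(r))\geq(r_{(d)})^{-(d-1)}_{-(d-2)}$.
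\end{proof}

\section{The case of socle degree 4}

We now prove Stanley's conjecture, with an explicit error term.

\begin{theorem}\label{main}
Over any field, and for all $r\geq8$,
$$(6r)^{1/3}-4\leq\sqrt{f(r)}\leq(6r)^{1/3}+2.$$
In particular, $\displaystyle\lim_{r\to\infty}f(r)/r^{2/3}=6^{2/3}$.
\end{theorem}

The proof uses two lemmas. The first is an instance of a standard fact about spaces of matrices, which goes back to Flanders [Fl]. The same principle is applied to Lefschetz properties of Gorenstein algebras in [BFP].

\begin{lemma}\label{kernel}
Let $A$ be a standard graded algebra over an infinite field, and let $L\in A_1$ maximize $\dim LA_2$. If $v\in A_2$ and $Lv=0$, then $A_1v\subseteq LA_2$.
\end{lemma}

\begin{proof}
Let $Lv_1,\dots,Lv_b$ be a basis of $LA_2$, and suppose that $Mv\notin LA_2$ for some $M\in A_1$. The $b+1$ vectors
$$(L+tM)v_1,\ \dots,\ (L+tM)v_b,\ Mv$$
are independent for $t=0$, hence also for some $t\neq0$. They all lie in $(L+tM)A_2$, since $Mv=(L+tM)(v/t)$. This contradicts the choice of $L$.
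\end{proof}

The second lemma combines Macaulay's monomial bases [Ma] with the familiar eigenvalue bound on the number of triangles in a graph (see, e.g., [Ri]).

\begin{lemma}\label{triangle}
If $B$ is a standard graded algebra with $\dim B_2\leq h/2$, then $\dim B_3\leq\frac16h^{3/2}+h$.
\end{lemma}

\begin{proof}
Write $B=k[x_1,\dots,x_n]/J$. Call a monomial {\em standard} if it is not the lexicographically leading monomial of an element of $J$. The standard monomials form a basis of $B$, and their divisors are standard.

Let $N$ be the real symmetric matrix with $N_{ij}=1$ if $x_ix_j$ is standard, and $N_{ij}=0$ otherwise. At most $h$ of its entries equal 1, so $\tr N^2\leq h$. If $x_i^2x_j$ is standard (we allow $i=j$), then $N_{ij}=1$. Thus at most $h$ standard cubic monomials fail to be squarefree. Each squarefree one accounts for six terms equal to 1 in the sum $\tr N^3=\sum_{i,j,l}N_{ij}N_{jl}N_{li}$. Finally, the eigenvalues $\mu_i$ of $N$ are real, so
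\[\tr N^3=\sum\mu_i^3\leq\Big(\sum\mu_i^2\Big)^{3/2}\leq h^{3/2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be Gorenstein with $h$-vector $(1,r,h,r,1)$, and choose $L$ as in Lemma \ref{kernel}. By \eqref{dual}, the dimensions of the subspaces
$$LA_1\qquad\text{and}\qquad\ker(L\colon A_2\to A_3)$$
of $A_2$ add up to $h$. So one of them, say $U$, has dimension at least $h/2$. We have $A_1U\subseteq LA_2$: this is obvious for the first subspace, and it is Lemma \ref{kernel} for the second. Therefore $B=A/(U)$ satisfies
$$\dim B_2\leq h/2,\qquad \dim B_3\geq r-\dim LA_2\geq r-h.$$
Lemma \ref{triangle} gives $6r\leq h^{3/2}+12h\leq(\sqrt h+4)^3$, which is the lower bound.

For the upper bound, let $k$ be any field. We write down a variant of Stanley's example [St1]; compare the Perazzo algebras of [BGIZ]. Let $m=\lceil(6r)^{1/3}\rceil$. Since $r\geq8$, we have $\lfloor r/2\rfloor^3\geq16\lfloor r/2\rfloor\geq6r$, so $2m\leq r$. Thus
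$$m\leq r-m\leq \frac{m^3}{6}\leq\binom{m+2}{3},$$
and we can pick distinct cubic monomials $u_1,\dots,u_{r-m}$ in $x_1,\dots,x_m$ with $u_i=x_i^3$ for $i\leq m$.

Let $\lambda$ be the linear functional on $R=k[x_1,\dots,x_m,y_1,\dots,y_{r-m}]$ that is 1 on the monomials $y_ju_j$ and 0 on all other monomials. Put $A=R/I$, where $I=\{g\in R:\lambda(gR)=0\}$. By construction, $A$ is Gorenstein of socle degree 4, and $\dim A_i$ is the rank of the pairing $(g,g')\mapsto\lambda(gg')$ on $R_i\times R_{4-i}$.

The coefficients of $y_j$ and $x_i$ in a linear form $\ell$ are $\lambda(\ell u_j)$ and $\lambda(\ell y_ix_i^2)$. Hence $I_1=0$, and $A$ has codimension $r$. If two quadratic monomials pair non-trivially, then one of them involves only $x_1,\dots,x_m$. So the non-zero entries of the matrix of the pairing on $R_2\times R_2$ are covered by $\binom{m+1}{2}$ rows and as many columns. We conclude that
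\[f(r)\leq\dim A_2\leq m(m+1)\leq\big((6r)^{1/3}+2\big)^2.\qedhere\]
\end{proof}

Theorem \ref{main} determines $f(r)$ up to $O(r^{1/3})$. In characteristic zero, it is conjectured in [BGIZ] that $f\big(m+\binom{m+2}{3}\big)=m(m+1)$ for $m\geq3$. Our proof factored out only one of two subspaces, although linear forms also multiply their sum into $LA_2$.

\begin{question}
Can a study of the subspace $LA_1+\ker(L\colon A_2\to A_3)$ give these exact values?
\end{question}

\end{document}
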